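\documentclass{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\ve{\varepsilon}
\def\vr{\varrho}
\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CT{{\mathcal T}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{Reverse Bernstein inequalities on discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat smoothing conjecture of Mendel and Naor asserts that, in $L^p$ of the discrete cube, the heat
semigroup decays at a rate of order $n$ on functions that have no frequency below $n$. It is false for
$p<2$ and open for $p>2$, where the best known rate is $n/\log^2 n$. We prove the rate $n/\log n$ for
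every $p>2$, together with reverse Bernstein inequalities for the Laplacian and the gradient. The last
logarithm is not removed. The proof rests on a new decomposition of weighted quadratic forms in terms of
the spectral operators of product weights.
\end{abstract}

\maketitle

\section{Introduction}

We study reverse Bernstein inequalities on the discrete cube, motivated by the heat smoothing conjecture
of Mendel and Naor \cite{MN}. Let $\QQ^d:=\{-1,1\}^d$, let $\mu$ be the uniform probability measure on it,
and let $\|\cdot\|_p$ be the norm of $L^p(\mu)$. All functions are real valued. Each of them has an expansion
$f(x)=\sum_{S}\widehat f(S)\prod_{i\in S}x_i$ over the subsets $S$ of $\{1,\ldots,d\}$. The spectral operator
$\Delta$ multiplies $\widehat f(S)$ by $|S|$, and $P_t:=e^{-t\Delta}$ is the heat semigroup. For $n\ge1$, the
tail space is
$$
  \CT_n:=\left\{f:\ \widehat f(S)=0 \ \hbox{ whenever } |S|<n\right\}.
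$$
In \cite[Remark 5.5]{MN} it is asked whether, for $1<p<\infty$, there is $c_p>0$, independent of $d$ and $n$,
such that
\begin{equation}\label{eq:MN}
  \|P_tf\|_p\le e^{-c_p n t}\|f\|_p \quad\hbox{and}\quad \|\Delta f\|_p\ge c_p\, n\|f\|_p,
  \qquad f\in\CT_n,\quad t>0.
\end{equation}
For $p=2$ both follow from the Parseval identity.

For other $p$, an argument of Meyer \cite{Me}, adapted in \cite{MN}, gives the first inequality with
$\min\{t,t^2\}$ in place of $t$ when $p>2$. Complex hypercontractivity lowers the exponent $2$ to
$\pi/(2\arcsin(2\sqrt{p-1}/p))$; see \cite{EI,IN}. Heilman, Mossel and Oleszkiewicz \cite{HMO} proved
\eqref{eq:MN} for $n=1$, and for functions with values in $\{-1,0,1\}$. Two recent results changed the
picture. Heilman and Ivanisvili \cite{HI} showed that \eqref{eq:MN} fails for every $1<p<2$. For $2<p<\infty$,
Cortooms \cite{Co} proved it with $c_pn$ replaced by an absolute multiple of
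\begin{equation}\label{eq:Co}
   \frac{p-1}{p^2}\,\frac{n}{(1+\log n)^2}.
\end{equation}
We quote this theorem from the account in \cite{HI}. To our knowledge it is the best result in the range that
remains open.

We show that, for $2<p<\infty$, the rate \eqref{eq:Co} can be replaced by
$$
   \frac{p-1}{p^2}\,\frac{n}{1+\log n}
$$
in both inequalities. In the first one, $\log n$ can also be replaced by $\log_+(1/t)$, so that the loss at a given time
does not grow with $n$. This falls short of the conjecture: one logarithm remains, and we do not know
whether it is needed.

There is a parallel with the work of Ge and Xu \cite{GX} on the simplex. They obtain new Bernstein inequalities
by putting the spectral operator in another self-adjoint form, they arrive at the factors $x_ix_j/(x_i+x_j)$, and
they reach $L^p$ through localized kernels. On the cube,
the same harmonic means appear in the spectral operator of a product weight. We localize with the product of
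\emph{two} heat kernels, and we find that the resulting local forms fit together across scales. To pass from
one scale to the next without a loss in the localizing weight, we prove a concavity property of $L^r$ norms of
positive functions, valid for $r\ge 2$. The convexity in time of a localized $L^2$ norm is an idea that goes back
to the parabolic frequency function of Poon \cite{Po}. The four-point computation behind the concavity
is in the spirit of the Bochner method of \cite{BE} and its discrete version in \cite{CDP}.

Section 2 contains the $L^2$ theory, including the new decomposition. The $L^p$ inequalities are stated at the
start of Section 3, and the rest of that section is devoted to their proof. The letter $c$ stands for a positive
absolute constant, which may change from line to line. In particular, it does not depend on $d$, $n$, $p$ or $t$.

\section{Spectral operator and $L^2$ inequalities}

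We identify a function on $\QQ^d$ with the polynomial, affine in each variable, given by its expansion. Thus
$f(z)$ makes sense for $z\in\RR^d$, and so do $\partial_if$ and $\partial_Sf:=\prod_{i\in S}\partial_i f$. A product of
functions is always formed on $\QQ^d$ first. We write $x^S$ for the point $x$ with the signs of the coordinates in
$S$ reversed, and $x^i$ when $S=\{i\}$. Integrals are taken over $\QQ^d$. Then $\Delta=\sum_i x_i\partial_i$,
$$
  \Delta f(x)=\frac12\sum_{i=1}^d\big(f(x)-f(x^i)\big),
$$
and the Dirichlet form is
\begin{equation}\label{eq:E}
 \CE(f,g):=\int g\,\Delta f\,\d\mu=\frac14\sum_{i=1}^d\int\big(f(x)-f(x^i)\big)\big(g(x)-g(x^i)\big)\,\d\mu(x).
\end{equation}
For every real $t$ we have $P_tf(x)=f(e^{-t}x)$. For $t>0$, the operator $P_t$ is a contraction on every $L^p$, $p \ge 1$,
and it has the positive symmetric kernel
$$
   k_t(x,y):=\prod_{i=1}^d\left(1+e^{-t}x_iy_i\right).
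$$
We shall use Bonami's inequality \cite{Bo} in the form
\begin{equation}\label{eq:Bonami}
   \|P_tf\|_4\le\|f\|_2\qquad\hbox{for } e^{-t}=1/\sqrt3 .
\end{equation}

\subsection{Spectral operator for product weights}
For $z\in(-1,1)^d$, consider the probability density and the operator
$$
   W_z(x):=\prod_{i=1}^d(1+z_ix_i),\qquad \CD_z:=\sum_{i=1}^d(x_i-z_i)\partial_i .
$$
The polynomials $\prod_{i\in S}(x_i-z_i)$ are orthogonal with respect to $W_z$, with squared norms
$\prod_{i\in S}(1-z_i^2)$; see \cite[Chapter 8]{OD}. They are eigenfunctions of $\CD_z$ with eigenvalues $|S|$.
The operator has the self-adjoint form
$$
  \int \CD_zf\cdot g\,W_z\,\d\mu=\sum_{i=1}^d\int \frac{2W_z(x)W_z(x^i)}{W_z(x)+W_z(x^i)}\,
       \partial_if(x)\,\partial_ig(x)\,\d\mu(x),
$$
whose coefficients are the counterparts of the factors in \cite{GX}. By Taylor's formula at $z$, the coefficients of $f$
in the orthogonal basis are $\partial_Sf(z)$. Hence, for $\vr\in\RR$,
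\begin{equation}\label{eq:Q}
  Q_\vr(f;z):=\int f\cdot\vr^{\CD_z}f\;W_z\,\d\mu=\sum_S\vr^{|S|}\big(\partial_Sf(z)\big)^2\prod_{i\in S}(1-z_i^2).
\end{equation}
In particular, $Q_1(f;z)=\int f^2W_z\,\d\mu$. We record two consequences.

\begin{lem}\label{lem:Q}
For $s>0$ and $x\in\QQ^d$,
\begin{equation}\label{eq:Q1}
   \sum_S(e^{2s}-1)^{|S|}\big(\partial_SP_sf(x)\big)^2=P_s(f^2)(x).
\end{equation}
Furthermore, if $|z_i|\le\frac1{10}$ for all $i$, then
\begin{equation}\label{eq:Q2}
   Q_{1/10}(f;z)\le\int f(x/3)^2\,W_{3z}(x)\,\d\mu(x).
\end{equation}
\end{lem}

\begin{proof}
Since $\partial_SP_sf(x)=e^{-s|S|}(\partial_Sf)(e^{-s}x)$, both sides of \eqref{eq:Q1} equal $Q_1(f;e^{-s}x)$.
Applying \eqref{eq:Q} with $\vr=1$ to $f(\cdot/3)$ at the point $3z$, we see that the right-hand side of \eqref{eq:Q2} is
$$
  \sum_S\big(\partial_Sf(z)\big)^2\prod_{i\in S}\left(\tfrac19-z_i^2\right).
$$
It remains to note that $\frac19-z_i^2\ge\frac1{10}\ge\frac1{10}(1-z_i^2)$.
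\end{proof}

\subsection{New decomposition and localized forms}
For $u\in\RR$ and a function $w$ on $\QQ^d$, we introduce the weighted quadratic form
\begin{equation}\label{eq:B}
  \CB_u(f,w):=\sum_S(-u)^{|S|}\int\big(\partial_Sf(x)\big)^2\,w(x)\,w(x^S)\,\d\mu(x).
\end{equation}
When $w=1$ it equals $\sum_S(1-u)^{|S|}\widehat f(S)^2$. For a general $w\ge 0$ and $u>0$ it need not be positive. It is
positive, however, if $w$ has been smoothed for a long enough time, and this is what the decomposition below shows.

Let $t>0$ and $\xi,\eta\in\QQ^d$. The product of two heat kernels is a multiple of a product weight:
\begin{equation}\label{eq:kk}
  k_t(x,\xi)\,k_t(x,\eta)=k_{2t}(\xi,\eta)\,W_z(x),\qquad z=z_t(\xi,\eta):=\frac{\xi+\eta}{2\cosh t}.
\end{equation}
Indeed, with $\sigma=e^{-t}$, the $i$-th factor on the left is $1+\sigma^2\xi_i\eta_i+\sigma(\xi_i+\eta_i)x_i$, and
$2\sigma/(1+\sigma^2)=1/\cosh t$.

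\begin{thm}\label{thm:decomp}
Let $t>0$, $\vr\in\RR$ and $u=(1-\vr)\tanh t$. Then, for all $f$ and $v$,
\begin{equation}\label{eq:decomp}
  \CB_u(f,P_tv)=\iint Q_\vr\big(f;z_t(\xi,\eta)\big)\,k_{2t}(\xi,\eta)\,v(\xi)v(\eta)\,\d\mu(\xi)\,\d\mu(\eta).
\end{equation}
\end{thm}

\begin{proof}
Write both factors $P_tv$ in \eqref{eq:B} as integrals against $k_t$. It then suffices to prove that, for fixed $\xi$, $\eta$ and
$z=z_t(\xi,\eta)$,
\begin{align*}
  \sum_S(-u)^{|S|}&\int\partial_Sf(x)\,\partial_Sg(x)\,k_t(x,\xi)\,k_t(x^S,\eta)\,\d\mu(x)\\
  &=k_{2t}(\xi,\eta)\sum_S\vr^{|S|}\,\partial_Sf(z)\,\partial_Sg(z)\prod_{i\in S}(1-z_i^2).
\end{align*}
Both sides are bilinear in $(f,g)$, and both factor over the coordinates when $f$ and $g$ are monomials. We may thus
assume $d=1$, in which case $f'$ and $g'$ are constants. By \eqref{eq:kk} and \eqref{eq:Q}, the left-hand side is
$$
  (1+\sigma^2\xi\eta)\left[f(z)g(z)+(1-z^2)f'g'\right]-u\,(1-\sigma^2\xi\eta)f'g' .
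$$
Now $\tanh t=(1-\sigma^2)/(1+\sigma^2)$, and $1-z^2$ equals $\tanh^2t$ if $\xi=\eta$ and $1$ if $\xi\ne\eta$. In either case,
$$
   (1-\sigma^2\xi\eta)\tanh t=(1+\sigma^2\xi\eta)(1-z^2).
$$
The left-hand side is therefore $(1+\sigma^2\xi\eta)[f(z)g(z)+\vr(1-z^2)f'g']$, as required.
\end{proof}

We denote the common value in \eqref{eq:decomp} by
\begin{equation}\label{eq:Bt}
   B_t(\vr;f,v):=\CB_{(1-\vr)\tanh t}(f,P_tv).
\end{equation}
The left-hand side of \eqref{eq:decomp} allows us to change the scale $t$, while the right-hand side provides positivity.
The latter gives the following at once, by H\"older's inequality.

\begin{cor}\label{cor:pos}
Let $t>0$ and $v\ge0$. Then $b(\vr):=B_t(\vr;f,v)$ is a polynomial in $\vr$ with nonnegative coefficients, and
$b(1)=\|f\cdot P_tv\|_2^2$. In particular, $b$ is nondecreasing on $(0,\infty)$ and
$$
   b\big(\vr_0^{1-\theta}\vr_1^\theta\big)\le b(\vr_0)^{1-\theta}\,b(\vr_1)^\theta,\qquad \vr_0,\vr_1>0,\quad 0\le\theta\le1.
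$$
\end{cor}

We need two upper bounds, one for $\vr\ge 1$ and one for small $\vr$. The second is the only place in this section where
the tail condition is used.

\begin{cor}\label{cor:back}
If $0<t\le s$ and $1\le\vr\le2$, then
$$
   B_t(\vr;P_sf,v)\le\int P_s(f^2)\,(P_tv)^2\,\d\mu .
$$
\end{cor}

\begin{proof}
Here $0\le-u=(\vr-1)\tanh t\le e^{2s}-1$. The function $\partial_SP_sf$ is invariant under $x\mapsto x^S$, and
$2w(x)w(x^S)\le w(x)^2+w(x^S)^2$. Hence we can replace $w(x)w(x^S)$ by $w(x)^2$ in \eqref{eq:B} and apply \eqref{eq:Q1}.
\end{proof}

\begin{cor}\label{cor:end}
If $f\in\CT_n$ and $v\ge0$, then
$$
   B_3\left(\tfrac1{10};f,v\right)\le e^{-n}\,\|f\|_2^2\,\|v\|_2^2 .
$$
\end{cor}

\begin{proof}
Let $w=P_3v$ and $s=\log 3$, so that $f(x/3)=P_sf(x)$ and $W_{3z}=P_{-s}W_z$. Since $\cosh 3>10$, the inequality
\eqref{eq:Q2} applies to $z=z_3(\xi,\eta)$. By \eqref{eq:decomp} and \eqref{eq:kk},
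$$
  B_3\left(\tfrac1{10};f,v\right)\le\int(P_sf)^2\,P_{-s}(w^2)\,\d\mu\le\|P_sf\|_4^2\,\|P_{-s}(w^2)\|_2 .
$$
By \eqref{eq:Bonami} and $f\in\CT_n$, we have $\|P_sf\|_4^2\le\|P_{s/2}f\|_2^2\le3^{-n}\|f\|_2^2$. Next, write
$v=\sum_kv_k$ with $\Delta v_k=kv_k$. The product $v_kv_l$ has degree at most $k+l$, and
$\|v_k\|_4\le3^{k/2}\|v_k\|_2$ by \eqref{eq:Bonami}. Consequently,
\begin{align*}
  \|P_{-s}(w^2)\|_2&\le\sum_{k,l}(3e^{-3})^{k+l}\|v_k\|_4\|v_l\|_4\\
  &\le\Big(\sum_k(3\sqrt3\,e^{-3})^k\|v_k\|_2\Big)^2\le\frac{\|v\|_2^2}{1-27e^{-6}}\le1.08\,\|v\|_2^2 .
\end{align*}
Finally, $1.08\cdot3^{-n}\le e^{-n}$ for $n\ge1$.
\end{proof}

\section{$L^p$ reverse Bernstein inequalities}

The results are stated and discussed first. We then prove the concavity lemma for positive functions, use it to
estimate the localized forms at small scales, and complete the proofs in the last subsection.

\subsection{Reverse Bernstein inequalities}
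We write $a^{\langle s\rangle}:=|a|^s\sgn a$ and $|\nabla f|^2:=\sum_i(\partial_if)^2$, and we let
$$
   \beta_p:=\frac{4(p-1)}{p^2}\le 1 .
$$
Our first result is a Poincar\'e inequality on tail spaces, of the type considered in \cite{HMO}, with a constant that does
not depend on $p$.

\begin{thm}\label{thm:P}
Let $2<p<\infty$, $n\ge 1$ and $f\in\CT_n$. Then
\begin{equation}\label{eq:P}
   \CE\big(f^{\langle p/2\rangle},f^{\langle p/2\rangle}\big)\ge \frac{c\,n}{1+\log n}\,\|f\|_p^p .
\end{equation}
\end{thm}

\begin{thm}\label{thm:heat}
Let $2<p<\infty$, $n\ge1$ and $f\in\CT_n$. Then, for every $t>0$,
\begin{equation}\label{eq:heat}
   \|P_tf\|_p\le\exp\left(-\frac{c\,\beta_p\,n\,t}{1+\min\{\log n,\ \log_+(1/t)\}}\right)\|f\|_p .
\end{equation}
\end{thm}

The dependence on $p$ is the same as in \eqref{eq:Co}, and the rate is larger by a factor of order $\log n$ at least. The
estimate with $\log_+(1/t)$ replaces the power $t^{a}$, $a>1$, of \cite{EI,IN} by $t/\log(1/t)$ for small $t$. The characters of
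degree $n$ show that no rate larger than $n$ is possible.

\begin{cor}\label{cor:RB}
Let $2<p<\infty$, $n\ge1$ and $f\in\CT_n$. Then
\begin{equation}\label{eq:RB}
   \|\Delta f\|_p\ge\frac{c\,\beta_p\,n}{1+\log n}\,\|f\|_p\quad\hbox{and}\quad
   \big\||\nabla f|\big\|_p\ge\frac cp\sqrt{\frac{n}{1+\log n}}\;\|f\|_p .
\end{equation}
Moreover, if $q=p/(p-1)$, then every function $h$ on $\QQ^d$ satisfies the Jackson inequality
\begin{equation}\label{eq:J}
   \min_{\deg R<n}\|h-R\|_q\le\frac{1+\log n}{c\,\beta_p\,n}\,\|\Delta h\|_q .
\end{equation}
\end{cor}

All of these are derived from a single bilinear estimate, Proposition \ref{prop:bilinear}. In the rest of the paper, $p>2$ is
fixed and $r$ is defined by
\begin{equation}\label{eq:r}
    \frac1p+\frac1r=\frac12,\qquad\hbox{so that}\quad 2<r<\infty .
\end{equation}

\subsection{A concavity property of positive functions}
The function $s\mapsto\|P_{-s}v\|_r$ is in general not concave. The next lemma shows that it can be made so, to second order,
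by tilting $v$ at the same time.

\begin{lem}\label{lem:concave}
Let $v>0$ on $\QQ^d$. There is a function $\ell$ on $\QQ^d$ such that $v_s:=P_{-s}(ve^{s\ell})$ satisfies
$$
    \frac{\d^2}{\d s^2}\log\|v_s\|_r\Big|_{s=0}\le0 .
$$
\end{lem}

\begin{proof}
Let $\gamma=r-1\ge1$ and
$$
   X=\frac{\Delta v}{v},\qquad Y=\frac{\Delta(v^\gamma)}{v^\gamma},\qquad \ell=-\frac{\gamma X+Y}{r}.
$$
The function $v_s$ is positive for small $|s|$. Its first two derivatives at $s=0$ are $v(\ell+X)$ and
$\Delta^2v+2\Delta(v\ell)+v\ell^2$. Since $\Delta$ is self-adjoint,
\begin{align*}
 \frac1r\,\frac{\d^2}{\d s^2}\int v_s^r\,\d\mu\,\Big|_{s=0}
   &=\int v^r\left[\gamma(\ell+X)^2+XY+2\ell Y+\ell^2\right]\d\mu\\
   &=\frac1r\int v^r(X-Y)(\gamma X+Y)\,\d\mu .
\end{align*}
It suffices to show that the last integral is nonpositive, because $(\log N)''\le N''/N$ for any positive function $N$.
With $a_i(x)=v(x^i)/v(x)$, this integral is $\frac14\sum_{i,j}I_{i,j}$, where
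$$
   I_{i,j}:=\int v^r\,(a_i^\gamma-a_i)\,(r-\gamma a_j-a_j^\gamma)\,\d\mu .
$$
If $i=j$, then $a_i^\gamma-a_i$ has the sign of $a_i-1$ and $r-\gamma a_i-a_i^\gamma$ has the opposite sign. Hence $I_{i,i}\le0$.

Let $i\ne j$. The substitution $x\mapsto x^i$ shows that $\int v^r(a_i^\gamma-a_i)\,\d\mu=0$. Therefore
$$
  I_{i,j}+I_{j,i}=\int v^r\left[2\gamma a_ia_j+(1-\gamma)(a_ia_j^\gamma+a_i^\gamma a_j)-2a_i^\gamma a_j^\gamma\right]\d\mu .
$$
Put $A=v(x)$, $B=v(x^i)$, $C=v(x^j)$ and $D=v(x^{\{i,j\}})$. The integrand becomes
$$
   2\gamma A^{\gamma-1}BC+(1-\gamma)(BC^\gamma+B^\gamma C)-2A^{1-\gamma}(BC)^\gamma .
$$
Substituting $x^{\{i,j\}}$ for $x$, we can replace $A^{\gamma-1}BC$ by $D^{\gamma-1}BC$. Substituting $x^i$ and $x^j$ for $x$,
respectively, we can replace both $BC^\gamma$ and $B^\gamma C$ by $AD^\gamma$. With $m=BC/(AD)$, we arrive at
$$
   I_{i,j}+I_{j,i}=2\int AD^\gamma\left[1+\gamma(m-1)-m^\gamma\right]\d\mu ,
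$$
which is nonpositive by Bernoulli's inequality.
\end{proof}

\subsection{Estimate of localized forms}
We now optimize over the localizing weight. For $f\ne0$ and $0<\ve<1$, define
\begin{equation}\label{eq:Phi}
   \Phi(t):=\log\max\left\{B_t(1-\ve;f,v):\ v\ge0,\ \|v\|_r=1\right\},\qquad t>0 .
\end{equation}
By \eqref{eq:Q}, the kernel $Q_{1-\ve}(f;z_t(\xi,\eta))k_{2t}(\xi,\eta)$ in \eqref{eq:decomp} is strictly positive. Hence $\Phi$ is finite
and continuous. It turns out to be convex after a change of variable.

\begin{prop}\label{prop:convex}
Let $\delta=\ve/(1-\ve)$. Then $\Phi(t)$ is a convex function of
$$
    \tau(t):=\int_0^t(\tanh y)^\delta\,\d y .
$$
\end{prop}

\begin{proof}
Fix $t>0$ and let $v$ be a maximizer in \eqref{eq:Phi}. Then $v>0$. Indeed, if $v(\xi)=0$, raising this value to a small $a>0$
would increase $B_t$ by an amount of order $a$, since the kernel is positive, and would increase $\|v\|_r$ only by $O(a^r)$.
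Let $\ell$ and $v_s$ be as in Lemma \ref{lem:concave}. For small $|s|$, define
$$
   \phi(s):=h(s)-2\log\|v_s\|_r,\qquad h(s):=\log B_{t+s}(1-\ve;f,v_s).
$$
Since $v_s>0$, we have $\phi(s)\le\Phi(t+s)$, with equality at $s=0$. We claim that
\begin{equation}\label{eq:claim}
    \phi''(0)\ge\kappa\,\phi'(0),\qquad \kappa:=\frac{2\delta}{\sinh2t}=\frac{\tau''(t)}{\tau'(t)} .
\end{equation}

Since $P_{t+s}v_s=P_t(ve^{s\ell})$, the definition \eqref{eq:Bt} gives
$$
   h(s)=\log B_t\big(\vr(s);f,ve^{s\ell}\big),\qquad \vr(s):=1-\ve\,\frac{\tanh(t+s)}{\tanh t}.
$$
Let $\theta(s)=\log\vr(s)$. Then $\theta'(0)=-\kappa$ and, since $\vr$ is convex, $\theta''(0)\ge-\kappa^2$. By \eqref{eq:decomp} and
\eqref{eq:Q},
$$
   h(s)=\log\sum_{\xi,\eta,S}b(\xi,\eta,S)\exp\Big(|S|\,\theta(s)+s\big(\ell(\xi)+\ell(\eta)\big)\Big),
$$
with coefficients $b(\xi,\eta,S)\ge0$ that do not depend on $s$. Denote by $\langle\cdot\rangle$ the average with respect to the
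probability distribution proportional to the terms of this sum at $s=0$. Then
\begin{align*}
   h'(0)&=-\kappa\langle|S|\rangle+\langle\ell(\xi)+\ell(\eta)\rangle,\\
   h''(0)&=\operatorname{Var}\big(-\kappa|S|+\ell(\xi)+\ell(\eta)\big)+\theta''(0)\langle|S|\rangle\ge-\kappa^2\langle|S|\rangle .
\end{align*}
By Lemma \ref{lem:concave}, it follows that $\phi''(0)\ge-\kappa^2\langle|S|\rangle$.

To compute $\phi'(0)$, we use that $v$ is a maximizer. The function
$$
   a\mapsto\log B_t(1-\ve;f,ve^{a\ell})-2\log\|ve^{a\ell}\|_r
$$
is stationary at $a=0$, which means that $\langle\ell(\xi)+\ell(\eta)\rangle=2\int v^r\ell\,\d\mu$. The derivative of
$\log\|v_s\|_r$ at $s=0$ is $\int v^r\ell\,\d\mu+\CE(v,v^{r-1})$. Since $\CE(v,v^{r-1})\ge0$ by \eqref{eq:E}, we obtain
$$
   \phi'(0)=-\kappa\langle|S|\rangle-2\,\CE(v,v^{r-1})\le-\kappa\langle|S|\rangle .
$$
This proves \eqref{eq:claim}.

The inequality \eqref{eq:claim} says that the second derivative of $\phi$ with respect to $\tau$ is nonnegative at the point of
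contact. Thus the continuous function $\Phi$ of $\tau$ is touched from below, at every point, by a smooth function whose
second derivative there is nonnegative. Such a function is convex. Otherwise $\Phi+a\tau^2$ minus a suitable affine function
would have an interior maximum for some small $a>0$. The same would then hold with the touching function in place of $\Phi$,
although the resulting second derivative is at least $2a$.
\end{proof}

The convexity carries the estimate of Corollary \ref{cor:end} from the scale $t=3$ down to all small scales.

\begin{prop}\label{prop:bilinear}
Let $f\in\CT_n$, $v\ge0$, $0<t\le1$ and $s\ge t$. Then
\begin{equation}\label{eq:bilinear}
   \|P_sf\cdot P_tv\|_2\le\exp\left(-\frac{n\,t}{144\,(5+\log(2/t))}\right)\|f\|_p\,\|v\|_r .
\end{equation}
\end{prop}

\begin{proof}
Assume $\|f\|_p=\|v\|_r=1$. Let $F=P_sf$, so that $F\in\CT_n$, $F\ne0$ and $\|F\|_2\le\|F\|_p\le1$. We choose
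$$
   \ve=\frac1{5+\log(2/t)}\le\frac15,\qquad\hbox{so that}\quad \delta=\frac{\ve}{1-\ve}=\frac1{4+\log(2/t)}\le\frac14,
$$
and we let $\Phi$ be the function \eqref{eq:Phi} formed with $F$ and this $\ve$.

If $w\ge0$ and $\|w\|_r=1$, then $B_y(1;F,w)=\|F\cdot P_yw\|_2^2\le1$ for all $y>0$, by H\"older's inequality and \eqref{eq:r}.
By Corollary \ref{cor:pos}, we conclude that $\Phi\le0$. Write $1-\ve=10^{-\theta}$, where $\ve/3\le\theta\le1$. Since
$\|w\|_2\le1$, Corollaries \ref{cor:pos} and \ref{cor:end} give
$$
   B_3(1-\ve;F,w)\le B_3(1;F,w)^{1-\theta}\,B_3\left(\tfrac1{10};F,w\right)^\theta\le e^{-\theta n}.
$$
Hence $\Phi(3)\le-\ve n/3$.

We apply Proposition \ref{prop:convex} at the three points $y<t<3$, use $\Phi(y)\le0$, and let $y\to0$. This gives
$\Phi(t)\le\Phi(3)\,\tau(t)/\tau(3)$. Clearly $\tau(3)\le3$. Since $\tanh y\ge y/2$ on $[0,1]$ and $(t/2)^\delta\ge e^{-1}$, we also have
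$$
    \tau(t)\ge\frac{t\,(t/2)^\delta}{1+\delta}\ge\frac t4 .
$$
It follows that $\Phi(t)\le-\ve nt/36$ and, in particular,
$$
   B_t(1-\ve;F,v)\le e^{-\ve nt/36}.
$$
On the other hand, by Corollary \ref{cor:back} and H\"older's inequality,
$$
   B_t\big((1-\ve)^{-1};F,v\big)\le\|P_s(f^2)\|_{p/2}\,\|P_tv\|_r^2\le1 .
$$
Using Corollary \ref{cor:pos} once more, we obtain
$$
   \|F\cdot P_tv\|_2^4=B_t(1;F,v)^2\le B_t(1-\ve;F,v)\,B_t\big((1-\ve)^{-1};F,v\big)\le e^{-\ve nt/36},
$$
which is \eqref{eq:bilinear}.
\end{proof}

The logarithm enters at this step and nowhere else. Since $\tau(t)$ behaves like $t^{1+\delta}$ near the origin, we have to take
$\ve$ of order $1/\log(1/t)$ to keep $\tau(t)$ comparable to $t$.

\subsection{Proof of the inequalities}
We shall use the Stroock--Varopoulos inequality
\begin{equation}\label{eq:SV}
   \CE\big(f,f^{\langle p-1\rangle}\big)\ge\beta_p\,\CE\big(f^{\langle p/2\rangle},f^{\langle p/2\rangle}\big).
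\end{equation}
It follows from \eqref{eq:E} by applying the Cauchy--Schwarz inequality to $\int_a^b|y|^{p/2-1}\d y$. Differentiating in time,
we deduce that, for $f\ne0$ and $G=(P_sf)^{\langle p/2\rangle}$,
\begin{equation}\label{eq:deriv}
   \frac{\d}{\d s}\log\|P_sf\|_p\le-\beta_p\,\frac{\CE(G,G)}{\|G\|_2^2}.
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{thm:P}}.
Assume $\|f\|_p=1$. Let $g=f^{\langle p/2\rangle}$, $v=|f|^{(p-2)/2}$ and $\lambda=\CE(g,g)$, so that $\|g\|_2=\|v\|_r=1$. We first show that
\begin{equation}\label{eq:close}
    \|P_tf\cdot P_tv-g\|_2\le3\sqrt{2t\lambda},\qquad t>0 .
\end{equation}
Let $x$ be uniformly distributed on $\QQ^d$. Given $x$, let $x'$ and $x''$ be independent with density $k_t(x,\cdot)$. Then
$P_tf(x)P_tv(x)$ is the conditional expectation of
$$
   f(x')v(x'')=g(x')^{\langle2/p\rangle}\,|g(x'')|^{1-2/p}.
$$
This number has the sign of $g(x')$ or vanishes, and its modulus lies between $|g(x')|$ and $|g(x'')|$. It therefore differs from
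$g(x')$ by at most $|g(x')-g(x'')|$, so that
$$
   |f(x')v(x'')-g(x)|\le2|g(x')-g(x)|+|g(x'')-g(x)| .
$$
The mean square of $g(x')-g(x)$, and that of $g(x'')-g(x)$, equals $2\int g\,(g-P_tg)\,\d\mu$, which is at most $2t\lambda$. This proves
\eqref{eq:close}.

Now choose $t=(1+\log n)/n$. Then $1/n\le t\le1$, so that $5+\log(2/t)\le6(1+\log n)$. By \eqref{eq:close} and
Proposition \ref{prop:bilinear} with $s=t$,
$$
    1-3\sqrt{2t\lambda}\le\|P_tf\cdot P_tv\|_2\le e^{-1/864}.
$$
Hence $\lambda\ge c/t$, which is \eqref{eq:P}.
\qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:heat}}.
Since $P_sf\in\CT_n$ for all $s$, the estimate with $\log n$ follows by integrating \eqref{eq:deriv} and using \eqref{eq:P}.

We turn to the estimate with $\log_+(1/t)$. Assume $\|f\|_p=1$, let $0<t\le1$, and write $\|P_{2t}f\|_p=e^{-m}$. By the mean value
theorem and \eqref{eq:deriv}, there is $s\in(t,2t)$ such that $F=P_sf$ and $G=F^{\langle p/2\rangle}$ satisfy
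$$
    t\,\CE(G,G)\le\frac{m}{\beta_p}\,\|G\|_2^2\qquad\hbox{and}\qquad\|F\|_p\ge e^{-m}.
$$
Let $v=|F|^{(p-2)/2}$, so that $\|G\|_2=\|F\|_p\|v\|_r$. By the Cauchy--Schwarz inequality, the symmetry of $k_t$ and the
inequality between arithmetic and geometric means,
\begin{align*}
   \|G\|_2\,\|F\cdot P_tv\|_2&\ge\iint|G(x)|^{1+2/p}\,|G(y)|^{1-2/p}\,k_t(x,y)\,\d\mu(x)\,\d\mu(y)\\
   &\ge\iint|G(x)|\,|G(y)|\,k_t(x,y)\,\d\mu(x)\,\d\mu(y)\ge\int G\,P_tG\,\d\mu .
\end{align*}
By Jensen's inequality, applied to the distribution $\widehat G(S)^2/\|G\|_2^2$, the last integral is at least
$e^{-m/\beta_p}\|G\|_2^2$. Consequently,
$$
    \|P_sf\cdot P_tv\|_2\ge e^{-m/\beta_p}\,\|F\|_p\,\|v\|_r\ge e^{-2m/\beta_p}\,\|v\|_r .
$$
Comparing with \eqref{eq:bilinear}, we obtain $m\ge\beta_p\,nt/\big(288\,(5+\log(2/t))\big)$. Replacing $2t$ by $t$, this reads
$$
    \|P_tf\|_p\le\exp\left(-\frac{\beta_p\,n\,t}{576\,(5+\log(4/t))}\right)\|f\|_p,\qquad0<t\le2 .
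$$
For $t>2$, we divide $t$ into equal parts of length between $1$ and $2$ and use the semigroup property.
\qed

\medskip\noindent
{\bf Proof of Corollary \ref{cor:RB}}.
By H\"older's inequality, $\CE(f,f^{\langle p-1\rangle})\le\|\Delta f\|_p\|f\|_p^{p-1}$. Hence the first inequality in \eqref{eq:RB} follows
from \eqref{eq:SV} and \eqref{eq:P}. Next, the bound
$$
   \big(a^{\langle p/2\rangle}-b^{\langle p/2\rangle}\big)^2\le\frac{p^2}4\left(|a|^{p-2}+|b|^{p-2}\right)(a-b)^2
$$
and \eqref{eq:E} show that
$$
   \CE\big(f^{\langle p/2\rangle},f^{\langle p/2\rangle}\big)\le\frac{p^2}2\int|f|^{p-2}|\nabla f|^2\,\d\mu
     \le\frac{p^2}2\,\|f\|_p^{p-2}\,\big\||\nabla f|\big\|_p^2 .
$$
Together with \eqref{eq:P}, this gives the second inequality in \eqref{eq:RB}.

Finally, by duality, the left-hand side of \eqref{eq:J} equals $\int hf\,\d\mu$ for some $f\in\CT_n$ with $\|f\|_p\le1$. We can write
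$f=\Delta f_1$ with $f_1\in\CT_n$. Then $\int hf\,\d\mu\le\|\Delta h\|_q\|f_1\|_p$, and \eqref{eq:J} follows by applying the first inequality
in \eqref{eq:RB} to $f_1$.
\qed

\end{document}
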